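\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$\par}
\newcommand{\bs}{\bigskip}
\newcommand{\D}{\mathbb D}
\renewcommand{\H}{\mathbb H}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\setlength{\baselineskip}{16pt}

\begin{center}
{\large\bf Analytic Subordination from a Commutator Identity}

\bs\bs{\bf 1. Introduction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Analytic subordination for sums of free variables was found by
Voiculescu [11] for Cauchy transforms, and by Biane [3] for conditional
expectations of resolvents. Voiculescu reached the $B$-valued case in [14]
through the coalgebra of the free difference quotient. From there, by
repeated analytic continuation, he obtained in [15] subordination for
freely Markovian triples and for $B$-free unitaries.

Other proofs are now known. Belinschi and Bercovici [1] combine the
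fixed point construction of [2] with $R$-transforms, a matrix argument and
analytic continuation. Lehner and Szpojankowski [5], [6] expand the
resolvent using Boolean cumulants. Closest to this note is Curran's proof [4]
of the results of [15]. His idea, which we keep, is to recognize the values
of the subordination function as elements annihilated by the liberation
derivation of [13]. He identifies the main difficulty as showing that such
elements lie in $B$. This requires closing the derivation, a smooth Banach
algebra completion, and a regularization by unitary conjugation.

Here the difficulty is removed by replacing the derivation with the
commutator with one projection on $L^2(M)$. The commutator is bounded, so it
can be applied to the resolvent directly. A short computation then shows that
the candidate for the subordination function commutes with the projection onto
$L^2(B)$, and therefore lies in $B$ (Theorem 3.2). The computation is made at
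a single point and assumes only that the inverses in the formula exist, so
it serves for the half-plane and the disk alike. No series, fixed point
theorem, regularization or analytic continuation is needed. We recover all
the subordination statements of [15], including the theorem of [14] on which
they were based, and use no result from the papers cited above.

The projection itself is a familiar object. Its range, spanned by $B$ and the
reduced words with last letter in a prescribed algebra, occurs in the operator
models for subordination of Lenczewski [7] and Liu [8], and projections of
this kind make up the free Hilbert transforms of Mei and Ricard [9].
Implementing a free derivation by a commutator is the idea of Voiculescu's
dual systems [12]; for the liberation derivation see Yin [16]. What we add is
the observation that compressing this commutator proves subordination.

\bs\bs\begin{center}{\bf 2. Notation and Preliminaries}\end{center}

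Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$,
acting by left multiplication on $L^2(M)$, where
$\langle x,y\rangle=\tau(y^*x)$. All subalgebras contain $1$. For a
$W^*$-subalgebra $N$, let $E_N$ be the $\tau$-preserving conditional
expectation onto $N$, and $e_N$ the projection onto $L^2(N)$. Thus $e_N$
commutes with $N$, sends the vector $x\in M$ to $E_Nx$, and satisfies
$e_Nxe_N=(E_Nx)e_N$. We write $E_Nx^{-1}$ for $E_N(x^{-1})$.

The $W^*$-algebra generated by $A$ and $B$ is $A\vee B$, and those generated
by $B$ and a selfadjoint $X$ or a unitary $u$ are $B[X]$ and $B[u,u^{-1}]$.
We say that $A$ and $C$ are $B$-{\it free}, or that the triple $A,B,C$ is
{\it freely Markovian}, if $E_B(x_1\cdots x_n)=0$ whenever the
$x_j\in\ker E_B$ are taken alternately from $A\vee B$ and $C\vee B$.
(By Kaplansky's density theorem it makes no difference whether one uses the
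generated $*$-algebras or their weak closures.) For elements, $B$-freeness
refers to the $W^*$-algebras they generate.

Let $\D(N)$ be the open unit ball of $N$, let $\H_+(N)$ be the set of $T\in N$
with $\im T\geq\varepsilon$ for some $\varepsilon>0$, and put
$\H_-(N)=-\H_+(N)$. If $\im T\geq\varepsilon$, then $T$ and $T^*$ are bounded
below, so $T$ is invertible, and
$\im T^{-1}=-T^{-1}(\im T)(T^{-1})^*\leq-\varepsilon\|T\|^{-2}$.
Thus inversion exchanges the two half-planes, while $E_N$ preserves each. Hence
\begin{equation}\label{half}
T\in\H_+(M)\quad\Longrightarrow\quad
(E_NT^{-1})^{-1}\ \mbox{ exists and lies in }\ \H_+(N).
\end{equation}
The maps defined below are composed of inversions and bounded affine maps,
so they are holomorphic. Only their ranges need discussion.

\bs\bs\begin{center}{\bf 3. Analytic Subordination}\end{center}

Freeness enters only through the first lemma.

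\bs\noindent{\bf 3.1 \ Lemma.} {\it Let $A,B,C$ be freely Markovian and put
$N=A\vee B$. There is a projection $p$ on $L^2(M)$ such that
$pe_N=e_Np=e_B$ and}
\[
[p,a+c]=[e_B,a]\qquad (a\in N,\ c\in C\vee B).
\]

\bs{\bf Proof.} Put $L=C\vee B$. By a {\it word} we mean a product
$x_1\cdots x_n$, $n\geq1$, of elements of $\ker E_B$ taken alternately from
$N$ and $L$, with $x_n$ taken from $L$. Let $K$ be the linear span of the
words. Then $BK\subset K$ and $L\subset B+K$, and freeness gives $E_BK=0$.
We claim that
\begin{equation}\label{inv}
NK\subset K,\qquad L(B+K)\subset B+K .
\end{equation}
Let $y$ belong to one of the algebras $N,L$, and let $w=x_1\cdots x_n$ be a
word. If $y\in L$ and $n=1$, then $yw\in L\subset B+K$. In all other cases,
absorbing $x_1$ into $y$ when they come from the same algebra, we can write
$yw=zw'$, with $z$ in that algebra and $w'$ a word beginning in the other
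one. Then
\[
yw=(z-E_Bz)w'+(E_Bz)w'\in K .
\]
Since also $LB\subset L\subset B+K$, this proves (\ref{inv}).

Let $q$ be the projection onto the closure of $K$. For $y\in N$ and $w\in K$
we have $y^*w\in K$, so $\tau(y^*w)=0$. Hence $qe_N=e_Nq=0$. It follows that
$p=e_B+q$ is the projection onto the closure of $B+K$, and that
$pe_N=e_Np=e_B$. A closed subspace invariant under a $*$-algebra reduces it,
so by (\ref{inv}) $q$ commutes with $N$ and $p$ commutes with $L$. Therefore
$[p,a+c]=[p,a]=[e_B,a]$. \qed

\bs\noindent{\bf 3.2 \ Theorem.} {\it Let $A,B,C$ be freely Markovian,
$a\in A\vee B$ and $c\in C\vee B$. If $a+c$ and $g=E_{A\vee B}(a+c)^{-1}$ are
invertible, then $g^{-1}-a\in B$.}

\bs{\bf Proof.} Put $N=A\vee B$ and $r=(a+c)^{-1}$. Multiplying the identity
of Lemma 3.1 by $r$ on both sides gives
\[
rp-pr=r\,[e_B,a]\,r .
\]
Now multiply by $e_N$ on both sides. We have $pe_N=e_Np=e_B$ and
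$e_Nre_N=ge_N=e_Ng$, and both $e_B$ and $[e_B,a]$ are unchanged on
multiplication by $e_N$ from either side. So we get
\begin{equation}\label{key}
ge_B-e_Bg=g\,[e_B,a]\,g .
\end{equation}
Multiplied by $g^{-1}$ on both sides, this reads $[e_B,g^{-1}]=[e_B,a]$.
Thus $f=g^{-1}-a$ commutes with $e_B$. Applying $fe_B=e_Bf$ to the vector $1$,
we find $f=E_Bf\in B$. \qed

\bs It remains to check invertibility and to locate the values. We start with
the half-plane, where we obtain Propositions 3.3 and 3.2 of [15].

\bs\noindent{\bf 3.3 \ Proposition.} {\it For every freely Markovian triple
$A,B,C$, the formula
\[
F(a,c)=(E_{A\vee B}(a+c)^{-1})^{-1}-a
\]
defines a holomorphic map $F:\H_+(A)\times\H_+(C)\to B$.}

\bs{\bf Proof.} Since $a+c\in\H_+(M)$, the inverses exist by (\ref{half}),
and Theorem 3.2 applies. \qed

\bs\noindent{\bf 3.4 \ Proposition.} {\it Suppose $X=X^*\in M$ is $B$-free from
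the $W^*$-subalgebra $A$. Then
\[
E_{B[X]}(a-X)^{-1}=(F(a)-X)^{-1}\qquad(a\in\H_+(A))
\]
for a holomorphic map $F:\H_+(A)\to\H_+(B)$.}

\bs{\bf Proof.} Put $F(a)=(E_{B[X]}(a-X)^{-1})^{-1}+X$. As $X$ is selfadjoint,
(\ref{half}) shows that $F(a)$ is defined and lies in $\H_+(M)$. It lies in $B$
by Theorem 3.2, applied to the triple $B[X],B,A$ and the sum $(-X)+a$. \qed

\bs In particular, let $X,Y$ be selfadjoint and $B$-free. Taking $A=B[Y]$ and
$a=b-Y$, we get
\[
E_{B[X]}(X+Y-b)^{-1}=(X-F(b-Y))^{-1}\qquad(b\in\H_+(B)),
\]
which is Theorem 3.8 of [14], quoted as Theorem 3.1 in [15].

For the disk we need an elementary estimate, in which freeness plays no part.

\bs\noindent{\bf 3.5 \ Lemma.} {\it If $N$ is a $W^*$-subalgebra and
$x\in\D(M)$, then $E_N(1-x)^{-1}=(1-y)^{-1}$ for some $y\in N$ with
$\|y\|\leq\|x\|$.}

\bs{\bf Proof.} Since $i(1-x)\in\H_+(M)$, the element $h=E_N(1-x)^{-1}$ is
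invertible by (\ref{half}). Put $y=1-h^{-1}\in N$ and $v=(1-x)^{-1}h^{-1}-1$.
Then $E_Nv=0$, and $(1-x)(1+v)=1-y$, that is, $y+v=x(1+v)$. Hence
\[
(y+v)^*(y+v)\leq\|x\|^2(1+v)^*(1+v).
\]
The cross terms vanish under $E_N$, leaving
\[
y^*y+E_N(v^*v)\leq\|x\|^2\bigl(1+E_N(v^*v)\bigr).
\]
As $\|x\|<1$, this gives $y^*y\leq\|x\|^2$. \qed

\bs The next two statements contain Proposition 3.5 and Theorem 3.6 of [15].

\bs\noindent{\bf 3.6 \ Proposition.} {\it Let $A,B,C$ be freely Markovian, and
let $\Omega$ be the open set of pairs $(a,c)\in A\times C$ with $a$ invertible
and $\|a^{-1}c\|<1$. Some holomorphic map $\Phi:\Omega\to B$ satisfies, on all
of $\Omega$,}
\[
E_{A\vee B}(a-c)^{-1}=(a-\Phi(a,c))^{-1},\qquad
\|a^{-1}\Phi(a,c)\|\leq\|a^{-1}c\|<1 .
\]

\bs{\bf Proof.} Apply Lemma 3.5 with $N=A\vee B$ and $x=a^{-1}c$. Since
$(a-c)^{-1}=(1-x)^{-1}a^{-1}$, we have
\[
E_N(a-c)^{-1}=(1-y)^{-1}a^{-1}=(a-ay)^{-1},\qquad \|y\|\leq\|a^{-1}c\| .
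\]
So $\Phi(a,c)=a-(E_N(a-c)^{-1})^{-1}$ is defined and equals $ay$. It lies in
$B$ by Theorem 3.2, applied to the sum $a+(-c)$. \qed

\bs\noindent{\bf 3.7 \ Theorem.} {\it Suppose the unitary $u\in M$ is $B$-free
from the $W^*$-subalgebra $C$. Then
\[
E_{B[u,u^{-1}]}(u-c)^{-1}=(u-G(c))^{-1}\qquad(c\in\D(C\vee B))
\]
for a holomorphic map $G:\D(C\vee B)\to\D(B)$, and $\|G(c)\|\leq\|c\|$.}

\bs{\bf Proof.} Use Proposition 3.6 for the triple
$B[u,u^{-1}],\,B,\,C\vee B$, and put $G(c)=\Phi(u,c)$. Multiplication by
$u^{-1}$ preserves norms, so $(u,c)\in\Omega$ and
$\|G(c)\|\leq\|c\|<1$. \qed

\bs\noindent{\bf 3.8 \ Remark.} In the notation of Theorem 3.2, applying
(\ref{key}) to the vector $1$ and using $(a+c)r=r(a+c)=1$ gives
\[
E_N(r)\,E_B(cr)=E_N(rc)\,E_B(r).
\]
This is the free counterpart of the identity that Pastur and Vasilchuk [10]
derive for random matrices from the invariance of Haar measure. Since
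$E_N(rc)=1-ga=g(g^{-1}-a)$, it shows that the map of Proposition 3.3 is
$F(a,c)=E_B(cr)\,(E_Br)^{-1}$.

\bs\bs\begin{center}{\bf References}\end{center}
\begin{description}
\item{[1]} S.~T.~Belinschi and H.~Bercovici, Upgrading subordination
properties in free probability, arXiv:2209.12710.
\item{[2]} S.~T.~Belinschi, T.~Mai and R.~Speicher, Analytic subordination
theory of operator-valued free additive convolution and the solution of a
general random matrix problem, {\it J. Reine Angew. Math.} {\bf 732} (2017),
21--53.
\item{[3]} P.~Biane, Processes with free increments, {\it Math. Z.} {\bf 227}
(1998), 143--174.
\item{[4]} S.~Curran, Analytic subordination results in free probability from
non-coassociative derivation-comultiplications, arXiv:0810.4733.
\item{[5]} F.~Lehner and K.~Szpojankowski, Boolean cumulants and subordination
in free probability, arXiv:1907.11442.
\item{[6]} F.~Lehner and K.~Szpojankowski, Free integral calculus I,
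arXiv:2311.04039.
\item{[7]} R.~Lenczewski, Operators related to subordination for free
multiplicative convolutions, arXiv:math/0703409.
\item{[8]} W.~Liu, Relations between convolutions and transforms in
operator-valued free probability, arXiv:1809.05789.
\item{[9]} T.~Mei and \'E.~Ricard, Free Hilbert transforms, arXiv:1605.02125.
\item{[10]} L.~Pastur and V.~Vasilchuk, On the law of addition of random
matrices, {\it Commun. Math. Phys.} {\bf 214} (2000), 249--286.
\item{[11]} D.~Voiculescu, The analogues of entropy and of Fisher's information
measure in free probability theory, I, {\it Commun. Math. Phys.} {\bf 155}
(1993), 71--92.
\item{[12]} D.~Voiculescu, The analogues of entropy and of Fisher's information
measure in free probability theory, V: Noncommutative Hilbert transforms,
{\it Invent. Math.} {\bf 132} (1998), 189--227.
\item{[13]} D.~Voiculescu, The analogues of entropy and of Fisher's information
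measure in free probability theory, VI: Liberation and mutual free information,
{\it Adv. Math.} {\bf 146} (1999), 101--166.
\item{[14]} D.~Voiculescu, The coalgebra of the free difference quotient and
free probability, {\it Internat. Math. Res. Notices} (2000), No.~2, 79--106.
\item{[15]} D.~Voiculescu, Analytic subordination consequences of free
Markovianity, arXiv:math/0109211.
\item{[16]} S.~Yin, Rationality criteria of affiliated operators,
arXiv:2611.39381.
\end{description}

\end{document}
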